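\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Ifix}{\mathrm{I}_{\mathrm{fix}}}
\newcommand{\ISig}{\mathrm{I}\Sigma_1}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\itm}[1]{\par\smallskip\noindent\textup{\textbf{(#1)}}~}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{A Short Proof of the Bahrami--Enayat Theorems\\ on Fixed Points of Self-embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the following three theorems of Bahrami and Enayat. Here $\M$ is a countable nonstandard model of $\ISig$, and $I$ is a proper initial segment of $\M$.

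\head{Theorem A.}\textit{$I$ is the largest initial segment fixed pointwise by some self-embedding of $\M$ iff $I$ is closed under exponentiation.}

\head{Theorem B.}\textit{$I$ is the fixed point set of some self-embedding of $\M$ iff $I$ is a strong, $\Sigma_1$-elementary cut.}

\head{Theorem C.}\textit{Some self-embedding of $\M$ fixes exactly the $\Sigma_1$-definable elements iff the standard cut is strong.}

\medskip\noindent In each case the self-embedding can be chosen to map $\M$ onto a proper initial segment. One extension lemma yields all three constructions. Strong cuts are used only through their definition.
\end{abstract}

\sect{1.~INTRODUCTION}

By a theorem of Friedman \cite{Fr}, a countable nonstandard model of $\mathrm{PA}$ is always isomorphic to one of its own proper initial segments. Ressayre \cite{Re} and Dimitracopoulos \& Paris \cite{DP} showed that $\Sigma_1$-induction is enough for this. One can go on to ask which elements a self-embedding $j$ of a model $\M$ may leave in place. Two sets record this information:
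\[
\Fix(j):=\{x\in M: j(x)=x\},\qquad \Ifix(j):=\{x\in M:[0,x]\subseteq\Fix(j)\}.
\]
For automorphisms of recursively saturated models of $\mathrm{PA}$, these sets were studied by Smory\'nski \cite{Sm} and by Kaye, Kossak \& Kotlarski \cite{KKK}. Our subject is the counterpart of their results for self-embeddings, which is the main theorem of \cite{BE}. We write $\mathbb N$ for the standard cut and $K^1(\M)$ for the set of $\Sigma_1$-definable elements.

\head{1.1.~Theorem.}(Bahrami \& Enayat) {\itshape Let $\M\models\ISig$ be countable and nonstandard, and let $I$ be a proper initial segment of $\M$. The following hold both when $j$ ranges over all self-embeddings of $\M$, and when $j$ ranges over the proper initial ones.
\itm{a}Some $j$ has $\Ifix(j)=I$ iff $I$ is closed under exponentiation.
\itm{b}Some $j$ has $\Fix(j)=I$ iff $I$ is a strong cut and $I\prec_{\Sigma_1}\M$.
\itm{c}Some $j$ has $\Fix(j)=K^1(\M)$ iff $\mathbb N$ is a strong cut.\par}

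\medskip
The proof in \cite{BE} uses three constructions. Part (a) is a back-and-forth argument. Part (b) combines an embedding theorem for pairs of models, the Kirby--Paris characterization of strong cuts by $\mathrm{ACA}_0$ \cite{KP}, and Gaifman's theory of minimal types \cite{Ga}; the version for $\mathrm{WKL}_0$ in \cite{Ba1} takes the same route. Part (c) is another back-and-forth argument, each half of which requires a long analysis of a minimal unsatisfiable set of inequations. Bahrami \cite{Ba2} later showed that if $I$ is strong, then every $I$-small $\Sigma_1$-elementary submodel is a fixed point set. Her proof develops the method of part (c), and also uses the embedding theorem and $\mathrm{ACA}_0$.

We obtain all three parts from one lemma (Lemma 3.2.2), using only textbook facts about $\ISig$. Parts (b) and (c) are treated together, as cases of the next statement. In it, $K_I$ is the set of elements that are $\Sigma_1$-definable with parameters from $I$. The existence of $j$ for strong $I$ is also a consequence of \cite{Ba2}; our contribution is the proof.

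\head{1.2.~Theorem.}{\itshape Let $\M$ be as above, and let $I$ be a proper cut closed under exponentiation. For either range of $j$, some $j$ has $\Fix(j)=K_I$ iff $I$ is strong.}

\medskip
The idea is to extend a partial embedding $\pi$ to $\pi'$ so that \emph{every fixed point of $\pi'$ lies in the range of $\pi$}. By injectivity, $\pi'$ then has no new fixed points. So we need only move elements outside the old range. On the other hand, the witnesses in Friedman's argument can be taken in the old domain, and everything computed from their images lies inside the old range. As a result, the required inequations cost almost nothing.

The closest precedent is Duby's work \cite{Du} on automorphisms of arithmetically saturated structures, as presented by Schmerl \cite[Lem.~2.2]{Sc}. There a partial automorphism is extended so that the algebraic closures of the new domain and range meet only within that of the old range. Duby gets the forth step from Neumann's separation theorem, and the back step follows by symmetry, which is not available for self-embeddings. The forth step in \cite[Thm.~3.4]{Ba2} similarly singles out the values outside the closure of the old domain. Taking witnesses in a submodel is the familiar device behind coheirs; compare \cite[Lem.~2.8]{Sc}. Other borrowed arguments are credited where they occur.

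Section 2 lists the background we assume, and Section 3 contains the extension lemma. Part (a) of Theorem 1.1 is proved in Section 4, Theorem 1.2 and part (c) in Section 5, and part (b) in Section 6. In Section 7 we observe that the method also answers a question from \cite{BE}.

\sect{2.~PRELIMINARIES}

Throughout, $\M$ is a countable nonstandard model of $\ISig$ with universe $M$, and all formulae are evaluated in $\M$.

\begin{itemize}
\item Initial segments are nonempty, and a \emph{cut} is an initial segment with no greatest element. An initial segment closed under $x\mapsto2^x$ is a cut closed under addition and multiplication. We write $d>X$ when $d$ exceeds every member of $X$. A self-embedding is \emph{proper initial} if its range is a proper initial segment.

\item $\langle x,y\rangle$ is Cantor's pairing function, and $(w)_x$ is the $x$-th term of the sequence coded by $w$ (or $0$ if there is none). Sets are coded by binary expansions, so a coded subset of $[0,s)$ has its code below $2^s$. A function is coded if its graph is.

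\item A proper cut $I$ is \emph{strong} if for every coded function $F$ with $I\subseteq\dom(F)$ there is $e\in M$ such that, for all $i\in I$, we have $F(i)\in I$ iff $F(i)\le e$.

\item The $\Delta_0(\Sigma_1)$-formulae are those built from $\Sigma_1$-formulae by connectives and bounded quantifiers. A map $\pi$ between subsets of $M$ \emph{preserves} $\varphi$ if $\varphi(x_1,\dots,x_n)$ implies $\varphi(\pi(x_1),\dots,\pi(x_n))$ for all $x_1,\dots,x_n\in\dom(\pi)$.
\end{itemize}

The next two theorems are the only results we import. For the first, see \cite[Ch.~I]{HP}. Parameters are allowed in its parts (a)--(c).

\head{2.1.~Theorem.}{\itshape The following hold in $\M$.
\itm{a}\textup{[Strong collection]} For each $\Sigma_1$-formula $\varphi$ and each $d$ there is $z$ such that $\forall x<d\,[\exists y\,\varphi(x,y)\to\exists y<z\,\varphi(x,y)]$. Up to equivalence, $\Sigma_1$-formulae are closed under $\wedge$, $\vee$, $\exists$ and bounded quantifiers.
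\itm{b}\textup{[Coding, pigeonhole]} A bounded $\Delta_0(\Sigma_1)$-definable set is coded, and has a least element if it is nonempty. A $\Delta_0(\Sigma_1)$-definable function with bounded domain and range is coded, and agrees on its domain with $x\mapsto(w)_x$ for some $w$. No such function is an injection of $[0,n]$ into $[0,n)$, where $n\in M$.
\itm{c}\textup{[Overspill]} A $\Delta_0(\Sigma_1)$-formula that holds of every element of a proper cut $I$ holds of some $s>I$.
\itm{d}\textup{[Universal formula]} There is a $\Delta_0$-formula $\delta(r,x,y,z)$ such that every $\Sigma_1$-formula $\varphi(i,x,y)$ is equivalent to $\exists z\,\delta(\langle k,i\rangle,x,y,z)$ for some $k\in\mathbb N$.\par}

\head{2.2.~Theorem.}(Gaifman \& Dimitracopoulos \cite{GD}) {\itshape Every $\Sigma_1$-formula is equivalent in $\mathrm{I}\Delta_0+\mathrm{Exp}$ to an existential formula. Hence every self-embedding of $\M$ preserves all $\Sigma_1$-formulae.}

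\medskip
For $r\in M$, let $f_r(x)$ be the first coordinate of the least $\langle y,z\rangle$ satisfying $\delta(r,x,y,z)$, if there is one. The relation $f_r(x)=y$ is $\Sigma_1$ in $r,x,y$. We write $f_r(x)\dn$ when $f_r(x)$ is defined, and $f_r(x,y)$ for $f_r(\langle x,y\rangle)$. \emph{Assertions such as $f_r(x)<b$, $f_r(x)=f_k(y)$ and $f_r(x)\in D$ include the assertion that the values are defined.}

Let $I$ be a proper cut closed under exponentiation. A \emph{$\Sigma_1(I)$-formula} is a $\Sigma_1$-formula with parameters from $I$. Since $I$ is closed under pairing, Theorem 2.1(d) gives:

\begin{itemize}
\item[(U)] For every $\Sigma_1(I)$-formula $\varphi(x,y)$ there is $r\in I$ such that, for all $x$, $f_r(x)\dn$ iff $\exists y\,\varphi(x,y)$, and in that case $\varphi(x,f_r(x))$.
\end{itemize}

\noindent For $u\in M$ put
\[
K_I(u):=\{f_r(u): r\in I,\ f_r(u)\dn\},\qquad K_I:=K_I(0).
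\]
This set is bounded, by strong collection applied with any $d>I$. By (U), it consists of the elements that are $\Sigma_1$-definable from parameters in $I\cup\{u\}$. So it includes $I\cup\{u\}$ and is closed under $\Sigma_1(I)$-definable partial functions, and $K_{\mathbb N}=K^1(\M)$. It also contains witnesses:

\begin{itemize}
\item[(W)] If a $\Sigma_1$-formula with parameters in $K_I(u)$ is satisfied by a tuple from $M$, then it is satisfied by a tuple from $K_I(u)$.
\end{itemize}

\noindent To see this, replace the parameters by their definitions from $I\cup\{u\}$, combine the unknowns by pairing, and apply (U) at $x=u$.

\sect{3.~EXTENDING PARTIAL EMBEDDINGS}

In this section $I$ is a proper cut closed under exponentiation, and $b$ is a fixed element with $b>K_I$.

\head{3.1.~Definition.}An \emph{approximation} is a map $\pi:K_I(u)\to[0,b)$, for some $u\in M$, that preserves all $\Sigma_1(I)$-formulae.

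\medskip
The identity on $K_I$ is an approximation. Every approximation is injective, and satisfies $\pi(h(x_1,\dots,x_n))=h(\pi(x_1),\dots,\pi(x_n))$ whenever $h$ is a $\Sigma_1(I)$-definable partial function that is defined at $x_1,\dots,x_n\in\dom(\pi)$. In particular it fixes $K_I$ pointwise.

\head{3.2.~Theorem.}{\itshape Let $\pi$ be an approximation.
\itm{a}Every $a\in M$ is in the domain of some approximation $\pi'\supseteq\pi$.
\itm{b}If $c\le\pi(m)$ for some $m\in\dom(\pi)$, then $c$ is in the range of some approximation $\pi'\supseteq\pi$.
\itm{c}If $I$ is strong, then in both cases we can arrange that $\Fix(\pi')=\Fix(\pi)$.\par}

\medskip
The proof takes two lemmas. Write $\dom(\pi)=K_I(u)$ and $v=\pi(u)$, and let
\[
D:=\ran(\pi)=\{f_k(v):k\in I,\ f_k(u)\dn\}.
\]
Call a pair $(a,c)$ a \emph{match} if
\[
f_r(u,a)\dn\ \to\ f_r(v,c)<b\qquad\text{for all } r\in I.
\]

\head{3.2.1.~Lemma.}{\itshape If $(a,c)$ is a match, then the rule $\pi'(f_r(u,a)):=f_r(v,c)$, for $r\in I$, defines an approximation $\pi'\supseteq\pi$ on $K_I(\langle u,a\rangle)$ with $\pi'(a)=c$.}

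\head{Proof.}Let $\varphi$ be a $\Sigma_1(I)$-formula and let $r_1,\dots,r_n\in I$. By (U) there is $r\in I$ such that $f_r(x)\dn$ iff the values $f_{r_1}(x),\dots,f_{r_n}(x)$ are defined and satisfy $\varphi$. As $(a,c)$ is a match, this property passes from $x=\langle u,a\rangle$ to $x=\langle v,c\rangle$. Taking $\varphi$ to be equality shows that $\pi'$ is well defined, and the general case shows that it preserves $\Sigma_1(I)$-formulae. Its values are below $b$. The two projections are among the $f_r$ with $r\in I$, so $\pi'(a)=c$ and $\pi'(u)=v$. The last equation implies $\pi'\supseteq\pi$.\done

Say that a match $(a,c)$ \emph{separates} a set $R$ if no $r\in R\cap I$ satisfies $f_r(u,a)=f_r(v,c)$. For $R=\varnothing$, the next lemma is Friedman's argument with parameters from a cut, as in \cite[Thm.~3.3]{BE}.

\head{3.2.2.~Lemma.}{\itshape Let $R$ be a coded set.
\itm{a}Suppose $a\in M$, and no $r\in R\cap I$ satisfies $f_r(u,a)\in D$. Then there is $c$ such that $(a,c)$ is a match separating $R$.
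\itm{b}Suppose $c\le\pi(m)$, and no $r\in R\cap I$ satisfies $f_r(v,c)\in D$. Then there is $a$ such that $(a,c)$ is a match separating $R$.\par}

\head{Proof.}Let $\theta(s,x,y)$ be the $\Delta_0(\Sigma_1)$-formula
\[
\forall r<s\ \Big[\big(f_r(u,x)\dn\to f_r(v,y)<b\big)\ \wedge\ \neg\big(r\in R\wedge f_r(u,x)=f_r(v,y)\big)\Big].
\]
If $\theta(s,a,c)$ holds for some $s>I$, then $(a,c)$ is a match separating $R$. So by overspill it suffices to fix $s\in I$ and to prove $\exists y<b\ \theta(s,a,y)$ in case (a), and $\exists x\le m\ \theta(s,x,c)$ in case (b). Since $2^s\in I$, the subsets of $[0,s)$ defined below have their codes in $I$.

\itm{a}Let $A:=\{r<s:f_r(u,a)\dn\}$. The $\Sigma_1$-formula $\forall r\in A\ f_r(u,x)\dn$ is satisfied by $x=a$. By (W), it is satisfied by some $x\in K_I(u)$. Put $y:=\pi(x)<b$. For each $r\in A$,
\[
f_r(v,y)=\pi(f_r(u,x))\in D.
\]
Hence $f_r(v,y)<b$, and by hypothesis $f_r(v,y)$ differs from $f_r(u,a)$ if $r\in R$. For $r\notin A$ there is nothing to check. Thus $\theta(s,a,y)$ holds.

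\itm{b}Let $A:=\{r<s:\neg(f_r(v,c)<b)\}$ and $B:=R\cap[0,s)$. Suppose that no $x\le m$ satisfies $\theta(s,x,c)$. Then there are $z$ and $w$ such that
\[
\forall x\le m\ \big[\,\exists r\in A\ f_r(u,x)<z\ \ \vee\ \ \exists r\in B\ f_r(u,x)=(w)_r\,\big].\tag{$*$}
\]
Indeed, by strong collection and coding we can take $z$ above all the defined values $f_r(u,x)$ with $r<s$ and $x\le m$, and take $w$ with $(w)_r=f_r(v,c)$ whenever $r<s$ and $f_r(v,c)\dn$.

Now $(*)$ is a $\Sigma_1$-condition on $z,w$ whose only parameters are $u$, $m$ and the codes of $A$ and $B$. By (W), it is satisfied by some $z',w'\in K_I(u)$. Apply $\pi$ to this instance of $(*)$, and then take $x=c\le\pi(m)$. We find that either
\[
f_r(v,c)<\pi(z')<b\quad\text{for some } r\in A,
\]
contrary to the definition of $A$, or
\[
f_r(v,c)=(\pi(w'))_r=\pi((w')_r)\in D\quad\text{for some } r\in B\subseteq R\cap I,
\]
contrary to the hypothesis.\done

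\head{Proof of Theorem 3.2.}Parts (a) and (b) follow from the two lemmas with $R=\varnothing$.

For (c), let $p:=\langle u,a\rangle$ in case (a), and $p:=\langle v,c\rangle$ in case (b). Fix $d>I$. For $r<d$, let $F(r)$ be the least $k<d$ such that $f_k(u)\dn$ and $f_k(v)=f_r(p)$, or $d$ if there is none. Then $F$ is coded. Since $I$ is strong, there is $e$ such that for all $r\in I$,
\[
f_r(p)\in D\iff F(r)\in I\iff F(r)\le e.
\]
So Lemma 3.2.2 applies to $R:=\{r<d:F(r)>e\}$ and gives a match $(a,c)$ separating $R$. Let $\pi'$ be as in Lemma 3.2.1.

Suppose $\pi'(x)=x$. Then $x=f_r(u,a)=f_r(v,c)$ for some $r\in I$. Hence $r\notin R$, and so $x=f_r(p)\in D$. Write $x=\pi(y)$. Then $\pi'(y)=x=\pi'(x)$, so $y=x$ and $x\in\Fix(\pi)$.\done

Fix a list $(a_n:n<\omega)$ of $M$ in which every element appears infinitely often. Call a chain $\pi_0\subseteq\pi_1\subseteq\cdots$ of approximations \emph{complete} if $\pi_0$ is the identity on $K_I$ and, for each $n$:
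\begin{itemize}
\item $a_n\in\dom(\pi_{n+1})$;
\item if $a_n$ is at most some element of $\ran(\pi_n)$, then $a_n\in\ran(\pi_{n+1})$.
\end{itemize}
Given any $\pi_n$, Theorem 3.2 supplies an extension $\pi_{n+1}$ that meets both demands. They remain met if $\pi_{n+1}$ is extended further.

\head{3.3.~Proposition.}{\itshape The union $j$ of a complete chain is a proper initial self-embedding of $\M$ that fixes $K_I$ pointwise.}

\head{Proof.}The map $j$ is defined on all of $M$, extends $\pi_0$, and preserves quantifier-free formulae. Its range omits $b$. If $c\le j(m)$, choose $n$ with $a_n=c$ and $m\in\dom(\pi_n)$; then $c\in\ran(\pi_{n+1})$.\done

\sect{4.~THE LARGEST POINTWISE FIXED CUT}

Here we prove part (a) of Theorem 1.1. The arguments with binary digits and with the pigeonhole principle are those of \cite[Thm.~3.2 and Lem.~4.1.1]{BE}.

\head{4.1.~Theorem.}{\itshape For a proper initial segment $I$ of $\M$, these conditions are equivalent:
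\itm{1}Some self-embedding $j$ has $\Ifix(j)=I$.
\itm{2}$2^a\in I$ whenever $a\in I$.
\itm{3}Some proper initial self-embedding $j$ has $\Ifix(j)=I$.\par}

\head{Proof.}Clearly (3) implies (1).

\smallskip\noindent$(1)\Rightarrow(2)$. Let $a\in I$ and $x<2^a$. By Theorem 2.2 we have $j(2^a)=2^a$ and $j(x)<2^a$. For each $i<a$, the same theorem and $j(i)=i$ show that $x$ and $j(x)$ have the same $i$-th binary digit. So $j(x)=x$. Thus $2^a\in I$.

\smallskip\noindent$(2)\Rightarrow(3)$. We claim that for each $d>I$, every approximation $\pi$ has an extension that moves an element below $d$. Let $\dom(\pi)=K_I(u)$, and use overspill to find $s>I$ with $2^s<d$. Send each $x\le2^s$ to the code of $\{r<s:f_r(u,x)\dn\}$, which is below $2^s$. By the pigeonhole principle, two distinct elements $a,a'\le2^s$ receive the same code. Lemma 3.2.2(a) with $R=\varnothing$ gives a match $(a,c)$, and then $(a',c)$ is also a match. One of $a,a'$ differs from $c$, so Lemma 3.2.1 proves the claim.

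Now build a complete chain in which $\pi_{n+1}$ moves an element below $a_n$ whenever $a_n>I$. By Proposition 3.3, its union satisfies (3).\done

\sect{5.~THE LEAST FIXED POINT SET OVER A CUT}

We turn to Theorem 1.2. In the proof of $(1)\Rightarrow(2)$ below, the comparison of a code with its image under $j$ is taken from \cite{KKK} and \cite{BE}. We apply it to the ``least undefinable number'' function of Berry's paradox. This replaces Lemmas 6.1.1 and 6.1.2 of \cite{BE}.

\head{5.1.~Theorem.}{\itshape For a proper cut $I$ of $\M$ closed under exponentiation, these conditions are equivalent:
\itm{1}Some self-embedding $j$ has $\Fix(j)=K_I$.
\itm{2}$I$ is strong.
\itm{3}Some proper initial self-embedding $j$ has $\Fix(j)=K_I$.\par}

\head{Proof.}Clearly (3) implies (1).

\smallskip\noindent$(2)\Rightarrow(3)$. By Theorem 3.2(c) there is a complete chain with $\Fix(\pi_n)=K_I$ for all $n$. Apply Proposition 3.3.

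\smallskip\noindent$(1)\Rightarrow(2)$. Let $F$ be a coded function defined on $I$. By overspill it is defined on $[0,d)$ for some $d>I$. For $x<d$ put
\[
G(x):=\text{the least number not of the form $f_r(0)$ with $r<F(x)$.}
\]
This number exists and $G(x)\le F(x)$. Otherwise, sending $y$ to the least $r$ with $f_r(0)=y$ would inject $[0,F(x)]$ into $[0,F(x))$. The graph of $G$ is $\Delta_0(\Sigma_1)$, so there is $g$ with $(g)_x=G(x)$ for all $x<d$.

Let $i\in I$. If $F(i)\in I$, then $G(i)\in I\subseteq K_I$. If $F(i)>I$, then $G(i)\notin K_I$ by the definition of $G$. Since $K_I=\Fix(j)$, and $j((g)_i)=(j(g))_i$ by Theorem 2.2, we obtain
\[
F(i)\in I\iff(g)_i=(j(g))_i\qquad\text{for all } i\in I.\tag{$**$}
\]
Consequently every $s\in I$ satisfies
\[
s<d\ \wedge\ \forall x\le s\ \big[F(x)\le s\to(g)_x=(j(g))_x\big].
\]
By overspill, so does some $e>I$. For $i\in I$, if $F(i)\le e$ then $F(i)\in I$ by $(**)$, and the converse holds because $e>I$. Hence $I$ is strong.\done

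\head{5.1.1.~Corollary.}{\itshape Part \textup{(c)} of Theorem \textup{1.1} holds.}

\head{Proof.}Take $I=\mathbb N$, so that $K_I=K^1(\M)$.\done

\sect{6.~CUTS AS FIXED POINT SETS}

Part (b) of Theorem 1.1 is the case $K_I=I$ of Theorem 5.1.

\head{6.1.~Theorem.}{\itshape For a proper initial segment $I$ of $\M$, these conditions are equivalent:
\itm{1}Some self-embedding $j$ has $\Fix(j)=I$.
\itm{2}$I$ is a strong cut and $I\prec_{\Sigma_1}\M$.
\itm{3}Some proper initial self-embedding $j$ has $\Fix(j)=I$.\par}

\head{Proof.}Clearly (3) implies (1).

\smallskip\noindent$(1)\Rightarrow(2)$. We have $I=\Ifix(j)$, so $I$ is closed under exponentiation by Theorem 4.1. By Theorem 2.2, $j$ fixes every defined value $f_r(0)$ with $r\in I$. Hence $K_I=I=\Fix(j)$, and $I$ is strong by Theorem 5.1. Finally, $I\prec_{\Sigma_1}\M$ follows from (W), since $\Delta_0$-formulae are absolute between $\M$ and its initial submodel $I$.

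\smallskip\noindent$(2)\Rightarrow(3)$. Since $I\prec_{\Sigma_1}\M$, every element that is $\Sigma_1$-definable from parameters in $I$ belongs to $I$. Thus $I$ is closed under exponentiation and $K_I=I$. Apply Theorem 5.1.\done

This completes the proof of Theorem 1.1.

\sect{7.~A CLOSING REMARK}

\head{7.1.~Remark.}Question 7.4 of \cite{BE} asks whether the proper initial self-embeddings in parts (b) and (c) of Theorem 1.1 can have continuum many different ranges. They can, and the same holds in Theorem 5.1.

Let $I$ be strong and closed under exponentiation, and let $\pi$ be an approximation for the bound $b$ with $\Fix(\pi)=K_I$. Choose $a>\dom(\pi)$. Use Theorem 3.2 to extend $\pi$ to $\pi'$ with $a\in\dom(\pi')$ and $\Fix(\pi')=K_I$, and put $c:=\pi'(a)<b$. Then $c>\ran(\pi)\supseteq K_I$, so $\pi$ is also an approximation for the bound $c$. If we continue from $\pi'$ with the bound $b$, the final range contains $c$. If we continue from $\pi$ with the bound $c$, it does not.

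Insert this choice after each step in the construction of a complete chain. The result is a binary tree of complete chains, along whose branches the bounds never increase. The unions of the branches are $2^{\aleph_0}$ proper initial self-embeddings with fixed point set $K_I$ and pairwise distinct ranges.

\end{document}
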